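\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathrm{C}}

\title[Compatible permutation groups]{Compatible permutation groups:\\ nilpotent groups and coprime actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two transitive permutation groups are compatible if they occur as paired subconstituents of a finite transitive group. We prove that any two transitive nilpotent groups of the same degree are compatible. In fact, for each degree, a single nilpotent group realises all such pairs. We also give a necessary and sufficient condition for compatibility in a class that contains the coprime affine groups and the transitive groups of square-free order. For the latter, the condition yields an algorithm.
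\end{abstract}

\maketitle

\section{Introduction}

In a finite arc-transitive and vertex-transitive digraph, a vertex has as many in-neighbours as out-neighbours. It is tempting to guess that its stabiliser must also act on the two sets in the same way. The guess is right if the valency is prime or if one of the two actions is $2$-transitive \cite[Section 3]{Knapp}, but it is wrong in general. One is led to ask how different the two actions can be.

All groups in this paper are finite, apart from some profinite groups used in proofs. Two transitive permutation groups are \emph{compatible} if they are the in- and out-local actions of an arc-transitive group of automorphisms of such a digraph. Equivalently, they are paired subconstituents of a finite transitive group. The study of compatible pairs goes back to Sims, Quirin, Cameron and Knapp \cite{Cameron,Knapp,Quirin,Sims}, and their determination is Problem 1.1 of Giudici, Glasby, Li and Verret \cite{GGLV}. Compatible groups have the same degree and the same simple sections \cite[Lemma 2.2]{GGLV} and, if nontrivial, a common nontrivial quotient \cite[Lemma 4.1]{Quirin}. Much stronger restrictions are known for quasiprimitive groups \cite{GGLV,Knapp}.

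Work on sufficient conditions has concentrated on regular groups. Here compatibility means that the two groups are quotients of one group by isomorphic normal subgroups. An elementary abelian group is compatible with every regular group of the same order \cite[Proposition 3.7]{GGLV}. Ding and Verret \cite{DV2} proved that regular groups are compatible if they have normal series with the same factors in the same order, subject to a condition on induced automorphisms. They deduced that regular nilpotent groups of equal order are compatible, as are regular groups of equal square-free order. In view of this and of the necessary conditions in \cite{DV1}, they conjectured that the existence of such normal series characterises compatibility of regular groups \cite[Conjecture 1.1]{DV2}.

We return to the original problem and solve it for both of these classes without assuming regularity. For nilpotent groups, the degree turns out to be the only restriction.

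\begin{theorem}\label{thm:nilpotent}
Two transitive nilpotent groups are compatible if and only if they have the same degree. Moreover, for every $n$ there is a transitive nilpotent group in which every pair of transitive nilpotent groups of degree $n$ occurs as a pair of paired subconstituents.
\end{theorem}

This determines the paired subconstituents of nilpotent groups completely. For instance, in a transitive $p$-group, a cyclic subconstituent of degree $p^k$ can be paired with a Sylow $p$-subgroup of the symmetric group of that degree.

For groups of square-free order the answer is more delicate, because a new obstruction appears. Roughly, the actions of the two point stabilisers on chief factors must differ by powers of \emph{one} automorphism of a common cover. Theorem~\ref{thm:coprime} shows that this condition is necessary and sufficient in a class which also contains the Frobenius groups with abelian kernel, and the affine groups whose point stabiliser has order coprime to the degree. For square-free order it becomes an explicit and decidable arithmetic condition (Corollary~\ref{cor:squarefree}). It can fail for two Frobenius groups with the same cyclic kernel and the same cyclic complement (Example~\ref{ex:frobenius}).

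We also obtain a sufficient condition for groups with subnormal point stabilisers (Theorem~\ref{thm:regular}). Its case of trivial stabilisers is the `if' half of the conjecture above, so it contains the main result of \cite{DV2}. We do not address the `only if' half. In particular, we do not decide whether the regular groups $\operatorname{A}_4$ and $\C_{12}$ are compatible \cite[Problem 20.21]{Kourovka}.

Section~\ref{sec:prelim} collects background on witness systems, free profinite groups and modules. Section~\ref{sec:wreath} gives two wreath product constructions, the first of which is the hybrid wreath product of \cite{DV2}. In Section~\ref{sec:extend} we show how to extend a witness system across one layer of a normal series. Section~\ref{sec:motivation} explains informally how these tools are combined. The main results are proved in Section~\ref{sec:main}, which ends with two examples of incompatible pairs.

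\section{Preliminaries}\label{sec:prelim}

\subsection{Witness systems}

A \emph{pair} $(L,S)$ consists of a group and a subgroup, and its \emph{index} is $|L:S|$. We identify a transitive group $L$ with the pair $(L,S)$, where $S$ is a point stabiliser. Throughout, $\delta$ runs over $\{1,\ldots,s\}$, and a statement involving $\delta$ is meant for every $\delta$. Often $s=2$. The next definition extends the terminology of \cite{DV1}.

\begin{definition}
A \emph{witness system} for the pairs $(L_\delta,S_\delta)$ is a group $G$ together with epimorphisms $p_\delta:G\to L_\delta$ such that the subgroups $H_\delta:=p_\delta^{-1}(S_\delta)$ are pairwise isomorphic.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.1]{GGLV}}]\label{thm:GGLV}
Two transitive groups are compatible if and only if they have a witness system.
\end{theorem}

As in \cite{DV2}, we pass from quotients to the groups themselves through a fibre product.

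\begin{notation}\label{not:fibre}
Let $A_\delta\trianglelefteq L_\delta$, and use a bar for images in $L_\delta/A_\delta$. Given epimorphisms $p_\delta:G\to\overline{L}_\delta$, put
\[\widehat G:=\{(g,x_1,\ldots,x_s)\in G\times L_1\times\cdots\times L_s\mid p_\delta(g)=\overline{x}_\delta\text{ for all }\delta\}.\]
The projection $\widehat G\to G$ is surjective with kernel $A_1\times\cdots\times A_s$, and each projection $\widehat G\to L_\delta$ is surjective.
\end{notation}

\subsection{Free profinite groups}

Homomorphisms of profinite groups are assumed continuous, and generation is topological. We use three standard facts, for which see \cite[Sections 16.10, 17.6 and 17.7]{FJ}.
\begin{itemize}
\item[\rm (i)] An open subgroup of index $n$ in a free profinite group of finite rank $d$ is free profinite of rank $1+n(d-1)$.
\item[\rm (ii)] A surjective endomorphism of a finitely generated profinite group is an automorphism.
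\item[\rm (iii)] (Gasch\"utz's lemma \cite{Gaschutz}.) If a profinite group is generated by $d$ elements, then every generating $d$-tuple of a finite quotient lifts to a generating $d$-tuple of the group.
\end{itemize}

\begin{lemma}\label{lem:gaschutz}
Let $F_1$ and $F_2$ be free profinite groups of the same finite rank, and let $\psi_\delta:F_\delta\to E$ be epimorphisms onto a finite group. There is an isomorphism $\theta:F_1\to F_2$ with $\psi_2\theta=\psi_1$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_d$ be a basis of $F_1$. By (iii), there are generators $y_1,\ldots,y_d$ of $F_2$ with $\psi_2(y_i)=\psi_1(x_i)$. The map $x_i\mapsto y_i$ defines an epimorphism, which is an isomorphism by (ii).
\end{proof}

\subsection{Modules}

Modules are finite left modules. If $\varphi:H_1\to H_2$ is a homomorphism and $V$ is an $H_2$-module, then $\varphi^*V$ denotes $V$ with $H_1$ acting through $\varphi$. Restriction to a subgroup is left implicit.

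\begin{definition}
Let $B$ be a group and let $\tau\in\Aut(B)$. Two $\F_pB$-modules are \emph{$\tau$-equivalent} if their indecomposable summands can be matched bijectively so that each summand $V$ of the first is matched with a module isomorphic to $(\tau^k)^*V$. The integer $k$ may depend on the summand. We write
\[N_\tau(V):=\bigoplus_{k=0}^{|\tau|-1}(\tau^k)^*V.\]
\end{definition}

Part (ii) of the next lemma is a telescoping argument in the spirit of \cite[Proposition 3.7]{GGLV}.

\begin{lemma}\label{lem:tau}
Let $V_1$ and $V_2$ be $\F_pB$-modules.
\begin{itemize}
\item[\rm (i)] They are $\tau$-equivalent if and only if $N_\tau(V_1)\cong N_\tau(V_2)$.
\item[\rm (ii)] If they are $\tau$-equivalent, then $V_1\oplus D\cong\tau^*(V_2\oplus D)$ for some $\F_pB$-module $D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $W$ be indecomposable, and let $\mathcal O$ be the $\langle\tau\rangle$-orbit of its isomorphism class. The multiplicity of $W$ in $N_\tau(V)$ is $|\tau|/|\mathcal O|$ times the number of summands of $V$ lying in $\mathcal O$. Now apply the Krull--Schmidt theorem.

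(ii) We may assume that $V_1$ and $V_2$ are indecomposable. Put $W:=\tau^*V_2$, choose $k\ge0$ with $V_1\cong(\tau^k)^*W$, and let $D:=\bigoplus_{i=0}^{k-1}(\tau^i)^*W$. Both sides are then isomorphic to $\bigoplus_{i=0}^{k}(\tau^i)^*W$.
\end{proof}

\begin{lemma}\label{lem:module}
Let $\varphi:H_1\to H_2$ be an isomorphism between subgroups of $G$. For $\delta\in\{1,2\}$, let $A_\delta$ be an $\F_pG$-module and let $U_\delta$ be a quotient of $A_\delta$ as an $H_\delta$-module. Suppose that
\begin{equation}\label{eq:D}
U_1\oplus D\cong\varphi^*(U_2\oplus D)\quad\text{for some $\F_pG$-module $D$.}
\end{equation}
Then there are an $\F_pG$-module $M$ and $G$-epimorphisms $\mu_\delta:M\to A_\delta$ such that the kernels $M_\delta$ of the composites $M\to U_\delta$ satisfy $M_1\cong\varphi^*M_2$.
\end{lemma}

\begin{proof}
Write $I_Y$ for the augmentation ideal of $\F_pY$. Write $V\sim V'$ if $V$ and $V'$ become isomorphic after adding a free module to each. Recall that the restriction of a free module is free, as is its tensor product over $\F_p$ with any module.

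Let $P$ be a free $\F_pG$-module mapping onto both $A_1$ and $A_2$. Put $M:=P\oplus(D\otimes I_G)$, and extend these two maps by zero to obtain $\mu_1$ and $\mu_2$. We apply Schanuel's lemma twice over $\F_pH_\delta$. Comparing $P\to U_\delta$ with $U_\delta\otimes\F_pH_\delta\to U_\delta$ gives $\ker(P\to U_\delta)\sim U_\delta\otimes I_{H_\delta}$. Comparing the augmentation maps of $\F_pG$ and $\F_pH_\delta$ gives $I_G\sim I_{H_\delta}$. Hence
\[M_\delta\sim(U_\delta\oplus D)\otimes I_{H_\delta},\]
and so $M_1\sim\varphi^*M_2$ by \eqref{eq:D}. Also by \eqref{eq:D}, $\dim U_1=\dim U_2$, so $\dim M_1=\dim M_2$. The free modules added to $M_1$ and $\varphi^*M_2$ therefore have the same rank, and they cancel by the Krull--Schmidt theorem.
\end{proof}

\section{Two wreath product constructions}\label{sec:wreath}

The group in our first lemma is the hybrid wreath product of \cite[Definition 4.1]{DV2}. We need it for a subgroup that need not be normal, so we recall the construction.

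\begin{lemma}\label{lem:hybrid}
Let $G\le\Gamma$ and let $f:\widehat G\to G$ be an epimorphism. There is an epimorphism $\rho:\widetilde\Gamma\to\Gamma$, whose kernel is a direct power of $\ker(f)$, and an epimorphism $g:\rho^{-1}(G)\to\widehat G$ such that $fg=\rho$ on $\rho^{-1}(G)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of right cosets of $G$ in $\Gamma$, and let $\omega:=G\in\Omega$. Choose representatives $t_\nu\in\nu$ with $t_\omega=1$. Write the multiplication of $\widehat G\wr_\Omega\Gamma$ as
\[(a,\gamma)(a',\gamma')=(\nu\mapsto a(\nu)a'(\nu\gamma),\ \gamma\gamma').\]
The set
\[\widetilde\Gamma:=\{(a,\gamma)\mid f(a(\nu))=t_\nu\gamma t_{\nu\gamma}^{-1}\text{ for all }\nu\in\Omega\}\]
is a subgroup. The map $\rho(a,\gamma):=\gamma$ is surjective with kernel $\ker(f)^\Omega$. Since $G$ fixes $\omega$, the map $g(a,\gamma):=a(\omega)$ is a homomorphism on $\rho^{-1}(G)$. For $\gamma\in G$, the only constraint on $a(\omega)$ is $f(a(\omega))=\gamma$. Thus $g$ is surjective and $fg=\rho$.
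\end{proof}

For a prime $p$, let $\C_p\wr\Gamma=\F_p^\Gamma\rtimes\Gamma$ be the regular wreath product, with action $(\gamma\cdot w)(x)=w(\gamma^{-1}x)$. The constant functions form a central subgroup $Z$ of order $p$.

\begin{lemma}\label{lem:regularwreath}
Let $H\le\Gamma$.
\begin{itemize}
\item[\rm (i)] For every homomorphism $c:H\to Z$, the subgroup $\{c(h)h\mid h\in H\}$ is conjugate to $H$ in $\C_p\wr\Gamma$.
\item[\rm (ii)] Some $w\in\F_p^\Gamma$ centralises $H$ and satisfies $\Gamma\cap w\Gamma w^{-1}=H$.
\end{itemize}
\end{lemma}

\begin{proof}
For $w\in\F_p^\Gamma$ and $\gamma\in\Gamma$, we have $w\gamma w^{-1}=(w-\gamma\cdot w)\gamma$. For (i), identify $Z$ with $\F_p$ and define $w(hy):=c(h)$, where $h\in H$ and $y$ runs over a right transversal of $H$. Then $w-h\cdot w=c(h)$ for all $h\in H$. For (ii), let $w$ be the characteristic function of $H$, so that $\gamma\cdot w=w$ if and only if $\gamma\in H$.
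\end{proof}

\section{Extending witness systems}\label{sec:extend}

Isomorphic subgroups need not have isomorphic preimages in an extension. Indeed, every finite group has an extension in which non-conjugate subgroups have non-isomorphic preimages \cite{KLMRS}. In this section we build extensions in which the required isomorphisms do exist. The use of Gasch\"utz's lemma to lift isomorphisms to a covering group is familiar from group generation algorithms, see \cite{EH}.

Throughout the section, $(L_\delta,S_\delta)$ are pairs and $A_\delta\trianglelefteq L_\delta$. We are given a witness system $(G,(p_\delta))$ for the pairs $(\overline L_\delta,\overline S_\delta)$, with subgroups $H_\delta$. Choose a free profinite group $F$ of finite rank mapping onto the group $\widehat G$ of Notation~\ref{not:fibre}. This gives epimorphisms
\[f:F\to G\quad\text{and}\quad q_\delta:F\to L_\delta.\]
Put $R:=\ker(f)$ and $F_\delta:=f^{-1}(H_\delta)=q_\delta^{-1}(S_\delta A_\delta)$. Then $R$ is finitely generated and $q_\delta(R)=A_\delta$. The subgroups $F_\delta$ have the same index in $F$, so they are free profinite of the same finite rank.

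\begin{lemma}\label{lem:regularstep}
Suppose that $S_\delta\trianglelefteq S_\delta A_\delta$ and that the groups $S_\delta A_\delta/S_\delta$ are all isomorphic to one group $U$. Then the pairs $(L_\delta,S_\delta)$ have a witness system.
\end{lemma}

\begin{proof}
Fix isomorphisms $\varphi_\delta:H_\delta\to H_1$, and epimorphisms $u_\delta:F_\delta\to U$ with kernel $q_\delta^{-1}(S_\delta)$. Define
\[\psi_\delta:F_\delta\to H_1\times U,\qquad x\mapsto(\varphi_\delta f(x),u_\delta(x)).\]
As $q_\delta(R)=A_\delta$, we have $\psi_\delta(R)=1\times U$, so $\psi_\delta$ is surjective. By Lemma~\ref{lem:gaschutz}, there are isomorphisms $\theta_\delta:F_\delta\to F_1$ with $\psi_1\theta_\delta=\psi_\delta$. Since
\[R=\psi_\delta^{-1}(1\times U)\quad\text{and}\quad q_\delta^{-1}(S_\delta)=\psi_\delta^{-1}(H_1\times1),\]
the map $\theta_\delta$ preserves $R$ and takes $q_\delta^{-1}(S_\delta)$ to $q_1^{-1}(S_1)$.

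Let $K$ be the intersection of the kernels of the finitely many homomorphisms $R\to A_1\times\cdots\times A_s$. Then $K$ is open and invariant under all automorphisms of $R$. Hence $K\trianglelefteq F$ and $\theta_\delta(K)=K$. Also $K\le\ker(q_\delta)$. Therefore $F/K$, with the maps induced by the $q_\delta$, is a witness system.
\end{proof}

If $A_\delta$ is abelian, then conjugation makes it a $G$-module through $p_\delta$, and $A_\delta\cap S_\delta$ is an $H_\delta$-submodule.

\begin{lemma}\label{lem:abelianstep}
Let $s=2$ and let $\varphi:H_1\to H_2$ be an isomorphism. Suppose that $A_1$ and $A_2$ are elementary abelian $p$-groups, possibly trivial, and that the modules $U_\delta:=A_\delta/(A_\delta\cap S_\delta)$ satisfy \eqref{eq:D}. Then there are a witness system $(G',p_1',p_2')$ for the pairs $(L_\delta,S_\delta)$, an isomorphism $\varphi':H_1'\to H_2'$ between its two subgroups, and an epimorphism $g:G'\to G$, such that
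\[\overline{p'_\delta(x)}=p_\delta g(x)\quad(x\in G')\qquad\text{and}\qquad g\varphi'(x)=\varphi g(x)\quad(x\in H_1').\]
\end{lemma}

\begin{proof}
Take $M$, $\mu_\delta$ and $M_\delta$ from Lemma~\ref{lem:module}. Let $\iota:M_1\to M_2$ be a linear isomorphism with $\iota(hm)=\varphi(h)\iota(m)$ for $h\in H_1$. Let $F$ act on $M$ through $f$. Since $\mu_\delta$ is equivariant,
\[q_\delta':M\rtimes F\to L_\delta,\qquad(m,x)\mapsto\mu_\delta(m)q_\delta(x),\]
is an epimorphism. Let $T_\delta$ be the preimage of $S_\delta$. We have $T_\delta\cap M=M_\delta$ and, as $\mu_\delta$ is surjective, the image of $T_\delta$ in $F$ is $F_\delta$. Because $F_\delta$ is free, the projection $T_\delta\to F_\delta$ has a homomorphic section $\sigma_\delta(x)=(c_\delta(x),x)$. Thus $T_\delta=M_\delta\rtimes\sigma_\delta(F_\delta)$, where $\sigma_\delta(x)$ acts as $f(x)$.

By Lemma~\ref{lem:gaschutz}, there is an isomorphism $\theta:F_1\to F_2$ with $f\theta=\varphi f$. In particular, $\theta(R)=R$, and
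\[\Theta:T_1\to T_2,\qquad m\,\sigma_1(x)\mapsto\iota(m)\,\sigma_2(\theta(x)),\]
is an isomorphism.

Let $K$ be the intersection of the kernels of all homomorphisms $R\to\C_p$. As before, $K$ is open and normal in $F$, and $\theta(K)=K$. Since $R$ centralises $M$, the subgroup $K$ is normal in $M\rtimes F$, and $c_\delta$ restricts to a homomorphism on $R$. Both $c_\delta$ and $q_\delta$ map $R$ to elementary abelian $p$-groups, so both are trivial on $K$. Hence $K\le\ker(q_\delta')$ and $\sigma_\delta(K)=K$, which gives $\Theta(K)=K$. Put $G':=(M\rtimes F)/K$, and let $p_\delta'$, $\varphi'$ and $g$ be induced by $q_\delta'$, $\Theta$ and $(m,x)\mapsto f(x)$. The first identity holds because $\mu_\delta(M)=A_\delta$, and the second because $f\theta=\varphi f$.
\end{proof}

\section{Motivation for main results}\label{sec:motivation}

This section is informal and is not used later. All our constructions descend a normal series, adding one layer at a time.

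Consider first two $p$-groups, and suppose that the next layers $A_1$ and $A_2$ are central of order $p$. Assume that the stabilisers $H_1$ and $H_2$ obtained so far are conjugate in a $p$-group $\Gamma\ge G$. Replacing $G$ by $\widehat G$ may destroy the isomorphism between them. Lemma~\ref{lem:hybrid} avoids this by extending all of $\Gamma$, since conjugate subgroups have conjugate preimages. It remains to increase the index of each stabiliser by a factor of $p$. We do so by adjoining a direct factor $\C_p$ to $G$, which leaves the isomorphism types of the stabilisers unchanged.

When the stabilisers act nontrivially on a layer, the choice of the isomorphism $H_1\to H_2$ matters.

\begin{example}
Let $\C_3$ act on $\F_7$, $V=\F_{13}$ and $V'=\F_{13}$ by faithful characters $\chi$, $\psi$ and $\psi^{-1}$, and let $G:=(\F_7\times V\times V')\rtimes\C_3$. The subgroups $V'\rtimes\C_3$ and $V\rtimes\C_3$ are isomorphic, by a map that inverts $\C_3$. On their cosets, $G$ induces the two non-isomorphic Frobenius groups of degree $91$ and order $273$.
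\end{example}

In this example the isomorphism induces an automorphism $\tau$ of $\C_3$. Lemma~\ref{lem:tau}(ii) allows us to twist each layer by its own power of $\tau$. On the other hand, a single isomorphism $H_1\to H_2$ has to serve all the layers, so only one $\tau$ is available. This is the source of the obstruction in Theorem~\ref{thm:necessary}.

\section{Main results}\label{sec:main}

\subsection{Nilpotent groups}

\begin{theorem}\label{thm:pgroups}
Let $(L_\delta,S_\delta)$ be pairs of $p$-groups, all of the same index. There are a $p$-group $\Gamma$, a subgroup $G\le\Gamma$ and epimorphisms $p_\delta:G\to L_\delta$ such that the subgroups $p_\delta^{-1}(S_\delta)$ are conjugate in $\Gamma$.
\end{theorem}

\begin{proof}
We use induction on $\sum_\delta|L_\delta|$. If every $L_\delta$ is trivial, take $\Gamma=1$. Otherwise, we choose $A_\delta\trianglelefteq L_\delta$ as follows.
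\begin{itemize}
\item[\rm (a)] If some $S_\delta$ has a nontrivial core, let each $A_\delta$ be the core of $S_\delta$ in $L_\delta$.
\item[\rm (b)] If every $S_\delta$ is core-free, then the common index exceeds $1$. Let $A_\delta$ be a central subgroup of order $p$. Then $A_\delta\cap S_\delta=1$.
\end{itemize}
In both cases the pairs $(\overline L_\delta,\overline S_\delta)$ have a common index. By induction, we obtain $\Gamma$, $G$ and epimorphisms $p_\delta:G\to\overline L_\delta$ such that the subgroups $H_\delta:=p_\delta^{-1}(\overline S_\delta)$ are conjugate in $\Gamma$.

Apply Lemma~\ref{lem:hybrid} to the epimorphism $\widehat G\to G$ of Notation~\ref{not:fibre}. The resulting group $\widetilde\Gamma$ is a $p$-group. Put $\widetilde G:=\rho^{-1}(G)$, and let $q_\delta$ be the composite epimorphism $\widetilde G\to\widehat G\to L_\delta$. The subgroups
\[\widetilde H_\delta:=q_\delta^{-1}(S_\delta A_\delta)=\rho^{-1}(H_\delta)\]
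are conjugate in $\widetilde\Gamma$. In case (a), $S_\delta A_\delta=S_\delta$ and we are done.

In case (b), let $\Gamma':=\C_p\wr\widetilde\Gamma$ and $G':=Z\times\widetilde G\le\Gamma'$. Choose isomorphisms $\varepsilon_\delta:Z\to A_\delta$. Since $A_\delta$ is central,
\[p_\delta':G'\to L_\delta,\qquad zx\mapsto\varepsilon_\delta(z)q_\delta(x),\]
is an epimorphism. As $S_\delta A_\delta=A_\delta\times S_\delta$, each $x\in\widetilde H_\delta$ determines a unique $c_\delta(x)\in Z$ with $\varepsilon_\delta(c_\delta(x))q_\delta(x)\in S_\delta$, and $c_\delta$ is a homomorphism. The preimage of $S_\delta$ under $p_\delta'$ is $\{c_\delta(x)x\mid x\in\widetilde H_\delta\}$. By Lemma~\ref{lem:regularwreath}(i), it is conjugate in $\Gamma'$ to $\widetilde H_\delta$. Hence these preimages are conjugate to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
Compatible groups have the same degree, so it suffices to prove the second assertion. Suppose first that $n$ is a power of $p$. Apply Theorem~\ref{thm:pgroups} to a list $L_1,\ldots,L_s$ of all transitive $p$-groups of degree $n$, and put $H_\delta:=p_\delta^{-1}(S_\delta)$. Let the $p$-group $\C_p\wr\Gamma$ act on the left cosets of $G$.

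Given $i$ and $j$, choose $t\in\Gamma$ with $tH_it^{-1}=H_j$. Let $w$ be as in Lemma~\ref{lem:regularwreath}(ii) for $H_j$, and put $u:=wt$. Then $uH_iu^{-1}=H_j$, and
\[H_j\le G\cap uGu^{-1}\le\Gamma\cap w\Gamma w^{-1}=H_j.\]
So the stabiliser of $uG$ in $G$ is $H_j$. Conjugating by $u^{-1}$, we see that the stabiliser of $u^{-1}G$ in $G$ is $H_i$. The $G$-orbits of these two points are paired suborbits, and $G$ induces $L_j$ and $L_i$ on them.

In general, a transitive nilpotent group of degree $n$ is a direct product, in product action, of transitive $p$-groups whose degrees are the $p$-parts of $n$. The direct product of the groups just constructed, one for each prime dividing $n$, therefore has the required property in its product action.
\end{proof}

\subsection{Subnormal point stabilisers}

\begin{theorem}\label{thm:regular}
Let $(L_\delta,S_\delta)$ be pairs, with series
\[L_\delta=L_{0;\delta}\ge L_{1;\delta}\ge\cdots\ge L_{\ell;\delta}=1\]
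of normal subgroups of $L_\delta$. Suppose that, for $1\le j\le\ell$, the group $S_\delta L_{j;\delta}$ is normal in $S_\delta L_{j-1;\delta}$, with a quotient that is independent of $\delta$ up to isomorphism. Then the pairs have a witness system.
\end{theorem}

\begin{proof}
The trivial group gives a witness system for the images of the pairs in the groups $L_\delta/L_{0;\delta}$. Lemma~\ref{lem:regularstep}, with $A_\delta=L_{j-1;\delta}/L_{j;\delta}$, takes us from the images in $L_\delta/L_{j-1;\delta}$ to those in $L_\delta/L_{j;\delta}$.
\end{proof}

\begin{corollary}
Transitive supersoluble groups of the same degree with subnormal point stabilisers are compatible.
\end{corollary}

\begin{proof}
Such a group $L$ has a chief series $(L_j)$ whose factors have prime orders, non-decreasing from the top \cite[5.4.8]{Robinson}. The subgroup $SL_j$ is subnormal in $SL_{j-1}$, of index $1$ or a prime, so it is normal. The nontrivial indices are the prime factors of the degree in non-decreasing order. After repeating terms to align the two series, Theorems~\ref{thm:regular} and~\ref{thm:GGLV} apply.
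\end{proof}

\subsection{Coprime actions}

From now on, $s=2$.

\begin{definition}
Let $L$ be a transitive group with point stabiliser $S$, and let $X$ be a transitive normal subgroup. A series $X=X_0\ge X_1\ge\cdots\ge X_\ell=1$ of normal subgroups of $L$ is \emph{admissible} if each $X_{j-1}/X_j$ is elementary abelian and $S\cap X$ acts trivially on
\[U_j:=X_{j-1}/X_j(X_{j-1}\cap S).\]
We call $U_j$ the $j$th \emph{layer}. Through the action of $S$, it is a module for $S/(S\cap X)\cong L/X$.
\end{definition}

\begin{definition}
Let $X^{(\delta)}$ be a transitive normal subgroup of $L_\delta$. A \emph{twisting} consists of a group $B$, an automorphism $\tau$ of $B$ and epimorphisms $\beta_\delta:B\to L_\delta/X^{(\delta)}$. Given a twisting, we regard modules for $L_\delta/X^{(\delta)}$ as $B$-modules through $\beta_\delta$.
\end{definition}

\begin{theorem}\label{thm:sufficient}
Let $L_\delta$ be transitive, with a transitive normal subgroup $X^{(\delta)}$ and an admissible series $(X_{j;\delta})_{0\le j\le\ell}$ whose layers are $U_{j;\delta}$. Suppose that there is a twisting such that, for $1\le j\le\ell$, the $j$th factors of the two series are $p$-groups for the same prime $p$, and $U_{j;1}$ and $U_{j;2}$ are $\tau$-equivalent. Then $L_1$ and $L_2$ are compatible.
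\end{theorem}

\begin{proof}
By induction on $j$, we construct a witness system $(G,p_1,p_2)$ for the pairs $(L_\delta/X_{j;\delta},\,S_\delta X_{j;\delta}/X_{j;\delta})$, an isomorphism $\varphi:H_1\to H_2$ and an epimorphism $\beta:G\to B$ such that
\begin{itemize}
\item[\rm (a)] $p_\delta$ followed by the natural map onto $L_\delta/X^{(\delta)}$ equals $\beta_\delta\beta$, and
\item[\rm (b)] $\beta\varphi=\tau\beta$ on $H_1$.
\end{itemize}
For $j=0$, the pairs have index $1$. Take $G=H_1=H_2=B$, $p_\delta=\beta_\delta$, $\varphi=\tau$ and $\beta=\mathrm{id}$.

Suppose that we have these data for $j-1$. By Lemma~\ref{lem:tau}(ii), there is a $B$-module $D$ with $U_{j;1}\oplus D\cong\tau^*(U_{j;2}\oplus D)$. Regard $D$ as a $G$-module through $\beta$. By (a), the conjugation action of $H_\delta$ on $U_{j;\delta}$ is its action through $\beta$. By (b), the layers $U_{j;1}$ and $U_{j;2}$ therefore satisfy \eqref{eq:D}. Apply Lemma~\ref{lem:abelianstep} with $A_\delta=X_{j-1;\delta}/X_{j;\delta}$, and replace $\beta$ by $\beta g$. The two identities in that lemma show that (a) and (b) still hold. The case $j=\ell$ and Theorem~\ref{thm:GGLV} finish the proof.
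\end{proof}

For the converse, we need to count layers in a way that does not depend on the series. Let a group $B$ of order prime to $p$ act on a group $Y$. Let $W_p(Y)$ be the direct sum of those $B$-composition factors of $Y$ that are $p$-groups. By the Jordan--H\"older theorem for groups with operators, this $\F_pB$-module is well defined and additive along $B$-invariant subnormal series. By Maschke's theorem, $W_p(Y)\cong Y$ if $Y$ is an elementary abelian $p$-group.

Now suppose that $X$ is a transitive normal Hall $\pi$-subgroup of $L$, with an admissible series. For $p\in\pi$, let $U(L,p)$ be the direct sum of the layers that are $p$-groups. Let a $\pi'$-group $B$ act on $L$ by conjugation through a homomorphism $B\to S$. Intersecting the series with $S$ gives
\begin{equation}\label{eq:W}
W_p(L)\cong W_p(S)\oplus U(L,p).
\end{equation}
A Hall $\pi'$-subgroup of $S$ maps isomorphically onto $L/X$. Taking this subgroup as $B$, we see that the $L/X$-module $U(L,p)$ does not depend on the admissible series.

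\begin{theorem}\label{thm:necessary}
Let $\pi$ be a set of primes. Let $L_\delta$ be transitive, with a transitive normal Hall $\pi$-subgroup $X^{(\delta)}$ that has an admissible series. If $L_1$ and $L_2$ are compatible, then there is a twisting such that $U(L_1,p)$ and $U(L_2,p)$ are $\tau$-equivalent for every $p\in\pi$.
\end{theorem}

\begin{proof}
Take a witness system $(G,p_1,p_2)$ and an isomorphism $\varphi:H_1\to H_2$. We first factor out a residual, as in \cite[Section 3]{DV1}. Let $K$ be the smallest normal subgroup of $G$ with $\pi$-soluble quotient. Since $L_\delta$ is $\pi$-soluble, $K\le\ker(p_\delta)\le H_\delta$. The group $K$ has no nontrivial $\pi$-soluble quotient, and $H_\delta/K$ is $\pi$-soluble. Hence $K$ is also the smallest normal subgroup of $H_\delta$ with $\pi$-soluble quotient, so $\varphi(K)=K$. Passing to $G/K$, we may assume that $G$ is $\pi$-soluble.

Hall $\pi'$-subgroups now exist and are conjugate in $G$ and in each of its subgroups \cite[9.1.6]{Robinson}. As $X^{(\delta)}$ is transitive, $|G:H_\delta|$ is a $\pi$-number, so a Hall $\pi'$-subgroup of $H_\delta$ is one of $G$. Let $B$ be a Hall $\pi'$-subgroup of $H_1$. Some inner automorphism $\kappa$ of $G$ takes $\varphi(B)$ to $B$. Replacing $p_2$, $H_2$ and $\varphi$ by $p_2\kappa^{-1}$, $\kappa(H_2)$ and $\kappa\varphi$, we may assume that $\varphi(B)=B$. Put $\tau:=\varphi|_B$, and let $\beta_\delta:B\to L_\delta/X^{(\delta)}$ be induced by $p_\delta$. These maps are surjective because their targets are $\pi'$-groups.

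Let $B$ act by conjugation and let $p\in\pi$. Adding $W_p(\ker(p_\delta))$ to both sides of \eqref{eq:W} gives
\[W_p(G)\cong W_p(H_\delta)\oplus U(L_\delta,p).\]
The isomorphism $\varphi$ shows that $W_p(H_1)\cong\tau^*W_p(H_2)$, and so $N_\tau(W_p(H_1))\cong N_\tau(W_p(H_2))$. Apply $N_\tau$ to the displayed formula and cancel. We obtain $N_\tau(U(L_1,p))\cong N_\tau(U(L_2,p))$, and Lemma~\ref{lem:tau}(i) gives the result.
\end{proof}

The two theorems meet when the layers of one group can be rearranged freely within each prime.

\begin{definition}
A transitive group $L$ is of \emph{coprime type} if it has a transitive normal Hall subgroup $X$ such that either
\begin{itemize}
\item[\rm (i)] $X$ is nilpotent, or
\item[\rm (ii)] $X$ is regular and $L$ is supersoluble.
\end{itemize}
In both cases the primes dividing $|X|$ are exactly those dividing the degree, so $X$ is unique. We call it the \emph{kernel} of $L$.
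\end{definition}

For a group of coprime type, every chief factor of $L$ inside $X$ is elementary abelian, irreducible under $S$ and centralised by $S\cap X$. In case (i), this holds because $X$ centralises the factor and $L=XS$. In case (ii), the factor has prime order and $S\cap X=1$. Hence every $L$-chief series of $X$ is admissible, and each of its layers is zero or irreducible.

\begin{theorem}\label{thm:coprime}
Let $L_1$ and $L_2$ be of coprime type and of degree $n$, with kernels $X^{(1)}$ and $X^{(2)}$. Suppose that $X^{(2)}$ has abelian Sylow subgroups. Then $L_1$ and $L_2$ are compatible if and only if there is a twisting such that $U(L_1,p)$ and $U(L_2,p)$ are $\tau$-equivalent for every prime $p$ dividing $n$.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{thm:necessary}. For sufficiency, note that each kernel is supersoluble, so it has a Sylow tower of characteristic subgroups with the primes increasing from the top. The group $X^{(2)}$ is regular, since in case (i) it is abelian and transitive. Thus the layers of an $L_2$-chief series of $X^{(2)}$ are the chief factors themselves.

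Let $P$ be the factor for the prime $p$ in the Sylow tower of $X^{(2)}$, written additively. We claim that its $L_2$-composition factors can be arranged in any order. A Sylow $p$-subgroup of $L_2$ is abelian and covers $P$, so $L_2$ acts on $P$ as a $p'$-group. Every composition factor occurs in some $p^iP/p^{i+1}P$, which is a quotient of the semisimple module $P/pP$. So every composition factor is a quotient of $P$. The same argument applies to submodules of $P$, and the claim follows by induction.

Refine the Sylow tower of $X^{(1)}$ to an $L_1$-chief series. By hypothesis, its nonzero layers for the prime $p$ can be matched with the composition factors of $P$ so that matched modules are $\tau$-equivalent. Refine the Sylow tower of $X^{(2)}$ so that its factors appear in the matching order, and repeat a term opposite each zero layer of the first series. Theorem~\ref{thm:sufficient} now applies.
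\end{proof}

For Frobenius groups, the hypothesis on Sylow subgroups can sometimes be dropped.

\begin{corollary}
Suppose that $\Aut(\C_m)$ is cyclic, as is the case when $m$ is prime. Any two Frobenius groups of the same degree with complement $\C_m$ are compatible.
\end{corollary}

\begin{proof}
Frobenius kernels are nilpotent, so both groups are of coprime type. Let $B=\C_m$, let $\beta_\delta$ be isomorphisms, and let $\tau$ generate $\Aut(B)$. The chief factors inside the kernels are faithful irreducible modules for $B$. For each $p$ not dividing $m$, the faithful irreducible $\F_pB$-modules form a single orbit under $\Aut(B)$. So Theorem~\ref{thm:sufficient} applies to chief series that take the primes in the same order.
\end{proof}

\subsection{Groups of square-free order}

Let $L$ be a transitive group of degree $n$ and square-free order $nm$. Both $L'$ and $L/L'$ are cyclic \cite[10.1.10]{Robinson}, so $L$ is supersoluble. A prime dividing both $m$ and $|L'|$ would give a normal Sylow subgroup inside a point stabiliser. Hence $|L'|$ divides $n$, and $L$ has a regular normal Hall subgroup $X$ with $L/X\cong\Z/m\Z$. In particular, $L$ is of coprime type.

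For each prime $p\mid n$, the module $U(L,p)$ is one-dimensional, given by a character
\[\chi_p:L/X\to\F_p^\times.\]
Let $d_p$ be its order. By coprime action, an element of $S$ that centralises all the chief factors inside $X$ centralises $X$, and so is trivial. Hence $m$ is the least common multiple of the $d_p$.

Now let $L_1$ and $L_2$ be two such groups of degree $n$, with characters $\chi_{p;\delta}$. Suppose that $\chi_{p;1}$ and $\chi_{p;2}$ have the same order $d_p$ for every $p$. Then $m$ is the same for both groups. Identify both quotients with $\Z/m\Z$ in any way. There are unique $t_p\in(\Z/d_p\Z)^\times$ with
\[\chi_{p;1}=\chi_{p;2}^{\,t_p}.\]
For each prime $r\mid m$, let $J_r$ be the nonempty set of primes $p\mid n$ with $r\mid d_p$.

\begin{corollary}\label{cor:squarefree}
Let $L_1$ and $L_2$ be transitive groups of square-free order and of the same degree $n$. They are compatible if and only if
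\begin{itemize}
\item[\rm (i)] $\chi_{p;1}$ and $\chi_{p;2}$ have the same order for every prime $p\mid n$, and
\item[\rm (ii)] there are integers $(k_p)_{p\mid n}$ such that, for every prime $r\mid m$ and all integers $(a_p)_{p\in J_r}$,
\[\sum_{p\in J_r}a_p=\sum_{p\in J_r}a_pk_p=0\quad\Longrightarrow\quad\prod_{p\in J_r}t_p^{a_p}\equiv1\pmod r.\]
\end{itemize}
These conditions are algorithmically decidable. If $d_p=m$ for all $p$, as happens for Frobenius groups, then {\rm (ii)} says that the ratios $t_p/t_{p'}$ generate a cyclic subgroup of $(\Z/m\Z)^\times$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:coprime}, the groups are compatible if and only if there are a twisting and integers $k_p$ with $\chi_{p;1}\beta_1=\chi_{p;2}\beta_2\tau^{k_p}$ for all $p\mid n$. This implies (i), so we assume (i) from now on. For a prime $r\mid m$, let $x_r,y_r:B\to\F_r$ be the reductions of $\beta_1,\beta_2$ modulo $r$. The condition becomes
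\begin{equation}\label{eq:xy}
y_r\tau^{k_p}=t_px_r\qquad\text{for all primes $r\mid m$ and all $p\in J_r$.}
\end{equation}
For each $r$, fix $p_r\in J_r$.

Suppose that \eqref{eq:xy} holds. Then $y_r\tau^{k_p-k_{p_r}}=(t_p/t_{p_r})y_r$ for $p\in J_r$. If $\sum a_p=0$, it follows that
\[y_r\tau^{\sum a_pk_p}=\Big(\prod t_p^{a_p}\Big)y_r.\]
As $y_r\ne0$, we obtain (ii).

Conversely, suppose that (ii) holds. Then $k_p-k_{p_r}\mapsto t_p/t_{p_r}$, for $p\in J_r$, defines a homomorphism from a subgroup of $\Z$ to $\F_r^\times$. So there are $N_r\ge1$ and $\lambda_r\in\F_r^\times$ such that
\begin{equation}\label{eq:lambda}
N_r\mid k_p-k_{p_r}\quad\text{and}\quad\lambda_r^{(k_p-k_{p_r})/N_r}=t_p/t_{p_r}\qquad\text{for all }p\in J_r.
\end{equation}
(If the subgroup is zero, take $N_r=1$ and $\lambda_r=1$.) Let $B_r$ be the additive group of $\F_r[T]/(T^{N_r}-\lambda_r)$. Put $B:=\prod_{r}B_r$, and let $\tau$ be multiplication by $T$ on each factor. Let $y_r$ be any nonzero linear form on $B_r$, and put $x_r:=t_{p_r}^{-1}y_r\tau^{k_{p_r}}$. The families $(x_r)$ and $(y_r)$ define epimorphisms $\beta_1$ and $\beta_2$ from $B$ onto $\prod_r\F_r=\Z/m\Z$. For $p\in J_r$, the map $\tau^{k_p-k_{p_r}}$ acts on $B_r$ as the scalar $t_p/t_{p_r}$, so \eqref{eq:xy} holds.

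Clearly \eqref{eq:lambda} also implies (ii). Condition \eqref{eq:lambda} says that there are $e_{p,r}\in\{0,\ldots,r-2\}$ with
\[\lambda_r^{e_{p,r}}=t_p/t_{p_r}\quad\text{and}\quad(r-1)N_r\mid k_p-k_{p_r}-e_{p,r}N_r.\]
There are finitely many choices for the $\lambda_r$ and the $e_{p,r}$. Each leaves a system of divisibilities between linear forms in the unknown integers $k_p$ and $N_r\ge1$. The solvability of such a system is decidable, because the existential theory of the integers with addition, order and divisibility is decidable \cite{Lipshitz}.

Finally, suppose that every $d_p$ equals $m$. Then (ii) says that the homomorphism $(a_p)\mapsto\prod t_p^{a_p}\in(\Z/m\Z)^\times$, defined on the lattice $\sum a_p=0$, factors through a homomorphism from this lattice onto a subgroup of $\Z$. This happens if and only if its image is cyclic.
\end{proof}

Our last two examples mark the limits of Theorem~\ref{thm:nilpotent}. The first shows that it has no analogue for square-free order, even if the order and the subdegrees are prescribed.

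\begin{example}\label{ex:frobenius}
Let $X:=\F_{31}\times\F_{61}\times\F_{151}$, and let $\chi_p:\C_{15}\to\F_p^\times$ be faithful characters for these three primes. Let $L_1$ and $L_2$ be the Frobenius groups $X\rtimes\C_{15}$ defined by
\[(\chi_{31},\chi_{61}^4,\chi_{151}^{11})\quad\text{and}\quad(\chi_{31},\chi_{61},\chi_{151}).\]
The residues $4$ and $11$ generate a Klein four-group in $(\Z/15\Z)^\times$. By Corollary~\ref{cor:squarefree}, $L_1$ and $L_2$ are not compatible in their actions on $X$. Their regular actions are compatible by \cite{DV2}.
\end{example}

Problem 1.1 of \cite{GGLV} also allows intransitive groups, as the local actions of digraphs that are only vertex-transitive. The second example shows that, in this setting, even abelian $2$-groups with the same orbit lengths can be incompatible.

\begin{example}
Let $L_1=\C_4$ and $L_2=\C_2^2$ each act with orbits of lengths $4,2,2$, where the two short orbits of $L_2$ have different kernels. Suppose that these are the in- and out-local actions of a vertex-transitive group of automorphisms of a finite digraph. We may assume that the digraph is connected. Let $G$ be a vertex stabiliser. The orbits on arcs match the orbits of $L_1$ with those of $L_2$, and matched orbits have isomorphic stabilisers in $G$.

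The stabiliser of an in-neighbour in a short orbit contains every involution of $G$. By counting involutions, so do the stabilisers of out-neighbours in the short orbits. The intersection of the latter is the stabiliser of any out-neighbour in the long orbit. Counting once more, every involution of $G$ also fixes the in-neighbours in the long orbit. Thus an involution that fixes a vertex fixes all its neighbours, and hence every vertex. This is impossible, as $|G|$ is even.
\end{example}

\end{document}
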